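# A Note On The Number Of Families In ADE String Compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the net number $N$ of families is quantized in heterotic vacua built from $\mathcal N=2$ minimal models with ADE invariants and arbitrary simple current invariants. No left-moving supersymmetry is assumed, and $SO(10)$ may be broken to the Standard Model. We find that $N$ is divisible by 3 if and only if some level is not divisible by 3, and that $N$ is even unless the tensor product is $(1,16^*,16^*,16^*)$. Hence no other tensor product yields three families. This explains the divisibility of Euler numbers by 12 seen in lists of $(2,2)$ spectra and establishes an empirical rule of Gato-Rivera and Schellekens.

## 1. Introduction

Gepner's construction [8] starts from one of the 168 tensor products of $\mathcal N=2$ minimal models with $c=9$. Different modular invariants turn each product into many string vacua. Blumenhagen and Wißkirchen [2] combined the ADE invariants with the $m$-invariants of the single factors. They found 529 consistent $(2,2)$ spectra and noticed that the 76 which are neither Gepner models nor their mirrors all have Euler number divisible by 12.

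The $m$-invariants are special simple current invariants. For general ones, Schellekens and Yankielowicz [17] had observed that the number of families comes in multiples of 4 or 6, with one exceptional tensor product. Kreuzer and Skarke [13] enumerated the $(2,2)$ case completely by computer. The widest study known to us is that of Gato-Rivera and Schellekens [6], who included $(0,2)$ vacua with $SO(10)$ broken to the Standard Model. This class is too large for an exhaustive search, so they sampled it at random. They found no new tensor product with three families, and they proposed an empirical rule for divisibility by 3. Similar patterns appear in permutation orbifolds [15].

In this note we replace these observations by a theorem for the whole class of [6]. Let $N$ be the number of left-handed massless $(\mathbf 3,\mathbf 2)$ multiplets of $SU(3)\times SU(2)$ minus the number of $(\overline{\mathbf 3},\mathbf 2)$, summed over all $U(1)$ charges. Without chiral exotics this is the number of families. In a $(2,2)$ vacuum it is $n_{27}-n_{\overline{27}}$, minus half the Euler number. A star on a level denotes the exceptional invariant. We show that in every vacuum:

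* **(i)** If some level $k_i$ is not divisible by 3, then $N$ is divisible by 3.
* **(ii)** If all levels are divisible by 3, then $N$ is not divisible by 3. In particular the spectrum is chiral.
* **(iii)** $N$ is even unless the tensor product is $(1,16^*,16^*,16^*)$.

For $(2,2)$ vacua these facts can be read off from [13] and are not claimed as new. For $(1,2)$ and $(0,2)$ vacua we know of no earlier proof.

Our tool is the modularity of the elliptic genus [16]. The quadratic charge sum rule used in section 5 is that of [1]. The idea of deriving divisibility from Jacobi forms appears in [9] and was refined in [14]. We also use Kneser's neighbouring lattices [11]; for other standard facts on lattices see [3]. The new steps are the comparison of the left- and right-moving charge lattices modulo 2 and 3, and the orbifold congruences (4.1) and (5.3).

## 2. Simple current vacua as unimodular lattices

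We first recall the class of [6]. On each side the chiral algebra is a product of minimal models with total central charge 9, times $(E_8)_1$, times

$$SU(3)_1\times SU(2)_1\times U(1)_{30}\times U(1)_{20}\subset SO(10)_1. \tag{2.1}$$

A vacuum is a product of ADE invariants multiplied by a simple current invariant. Its right-moving algebra must contain $SO(10)_1$, the currents that align the NS and R sectors, and the gravitino current. No extension is imposed on the left.

The $D$ invariants are simple current invariants, and $10^*\cong1\otimes2$, $28^*\cong1\otimes3$ [2,13]. So we may assume that each of the $r$ factors is of type $A$ or equals $16^*$. This replacement does not change the hypotheses of (i)–(iii).

Put ${\bf e}(x)=e^{2\pi ix}$ and $q={\bf e}(\tau)$. Let $\vartheta(z)=\mathbf e(z/2)-\mathbf e(-z/2)+O(q)$ be the Jacobi form of weight $-1$ proportional to $\theta_1/\eta^3$. The factors have the following elliptic genera [4,10,18], where $z$ couples to $d_i$ times the $U(1)$ charge:

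$$\begin{aligned}
\text{type }A:&\quad Z_i=\frac{\vartheta((k+1)z)}{\vartheta(z)},&(d_i,n_i,\kappa_i)&=(k+2,\ k(k+2),\ k),\\
16^*:&\quad Z_i=\frac{\vartheta(6z)\vartheta(7z)}{\vartheta(2z)\vartheta(3z)},&(d_i,n_i,\kappa_i)&=(9,\ 72,\ 8).
\end{aligned}\tag{2.2}$$

Here $n_i/2$ is the index, and $\kappa_i=n_i/d_i\equiv n_i \bmod 2$.

Let $\Lambda_{\rm int}$ have an orthogonal basis $b_i$ with $b_i^2=n_i$. Let $\mathbb Z^5$, with basis $e_a$, be the lattice of the $SO(10)$ fermions. Set $\Lambda=\Lambda_{\rm int}\oplus\mathbb Z^5$ and $V=\Lambda\otimes\mathbb R=V_{\rm int}\oplus\mathbb R^5$. Spectral flow by one unit is the vector

$$\sigma=\sum_i b_i/d_i,\qquad \sigma^2=3,\qquad \sigma\cdot b_i=\kappa_i .$$

The shadow ${\rm Sh}(L)$ of an integral lattice $L$ consists of the vectors $s$ with $s\cdot\lambda\equiv\lambda^2/2 \bmod 1$ for all $\lambda\in L$. For $\xi=\sum z_ib_i+\sum y_ae_a$ we expand

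$$\Phi=\prod_iZ_i(z_i)\prod_{a=1}^5\vartheta(y_a)=\sum_{p\in{\rm Sh}(\Lambda)}f(p)\,q^{p^2/2}\,{\bf e}(p\cdot\xi). \tag{2.3}$$

The $q$-series $f(p)$ have integer coefficients and obey $f(p+\lambda)=(-1)^{\lambda^2}f(p)$ for $\lambda\in\Lambda$. Moreover

$$f=\pm\eta^{-15}f_{\rm int},\qquad f_{\rm int}=O(q^{-3/8}),\qquad f=O(q^{-1}), \tag{2.4}$$

because the parafermions that remain after removing the $U(1)$ currents have non-negative weights.

Let $\overline V$ be a copy of $V$ with the sign of the metric reversed. The diagonal theory corresponds to the unimodular lattice

$$L_0=\{(p,\bar p)\in\Lambda^*\oplus\overline\Lambda{}^*:\ p-\bar p\in\Lambda\}.$$

We call a unimodular lattice $L\subset V\oplus\overline V$ *admissible* if it is commensurable with $L_0$ and contains both $\overline\Lambda$ and the left-moving roots of $SU(3)\times SU(2)$. Choose signs on ${\rm Sh}(L)$ with $\varepsilon(s+\lambda)=(-1)^{\lambda^2}\varepsilon(s)$; they are unique up to an overall sign. Define

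$$Z_L=\sum_{s\in{\rm Sh}(L)/\overline\Lambda}\varepsilon(s)\,[s],\qquad [(p,\bar p)]=f(\bar p)\,q^{p^2/2}\,{\bf e}(p\cdot\xi). \tag{2.5}$$

This transforms like $Z_{L_0}=\Phi$, that is, as a Jacobi form of weight $-5$. Indeed, by Poisson summation the transformation law of the Siegel theta function of $L$ in the odd spin structure depends only on the signature. The same then holds for its coefficients with respect to the linearly independent theta functions of $\overline\Lambda$, and (2.5) pairs these coefficients with $f$.

Every vacuum has an elliptic genus of the form (2.5). To see this, let $\mathcal T_1$ be the symmetric theory extended on both sides by the $SO(10)$ and alignment currents. Its state space is a sum of Fock spaces of the left-moving bosons, with charge $p$, tensored with spaces $\mathcal H_{\bar p}$ of parafermions and right-movers. The label $\bar p=p$ is taken modulo the even sublattice of $\Lambda$. It lies in $\Lambda^*$ in the NS sector and in ${\rm Sh}(\Lambda)$ in the R sector, where $\eta^{r+15}f(\bar p)$ is the chirality-weighted index of $\mathcal H_{\bar p}$.

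A vacuum contains the right-moving currents of $\mathcal T_1$. Its matrix is therefore reproduced, up to normalization, when multiplied by that of $\mathcal T_1$. By [12], a simple current invariant is an orbifold with discrete torsion by the monodromy phases ${\bf e}(Q_J)$. So the vacuum is such an orbifold of $\mathcal T_1$ by left-moving currents $J$.

The simple currents of a minimal model are generated by the spectral flow and the supercurrent. On $\mathcal T_1$ the supercurrent has the same monodromy as the vector of $SO(10)$. Hence all the phases are rotations ${\bf e}(x\cdot p)$ with $x\in V$. Such an orbifold keeps the spaces $\mathcal H_{\bar p}$ and replaces the gluing of $p$ to $\bar p$ by another even self-dual lattice. The NS part of that lattice generates, together with $\overline\Lambda$, an admissible $L$. Its R part is one half of ${\rm Sh}(L)$. This gives (2.5), up to the $E_8$ character and a power of $\eta$.

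The lattice of a vacuum has two further properties:

* **(a)** It contains $\bar\sigma$, and $\bar\sigma$ is characteristic on the orthogonal complement $L'$ of $\overline{\mathbb Z}{}^5$, meaning $\bar\sigma\cdot\lambda\equiv\lambda^2 \bmod 2$ there. This says that the gravitino $\frac12(\bar\sigma+\sum\bar e_a)$ lies in the shadow.
* **(b)** It contains the left-moving lattice of (2.1), spanned by $A_2$, $\rho=e_4-e_5$, $(2,2,2,-3,-3)$ and $(2,2,2,2,2)$. This lattice has index 15 in $D_3\oplus D_2$.

Finally we describe an orbifold of prime order $\ell$. Let $u\notin L$ satisfy $\ell u\in L$ and $u^2\in2\mathbb Z$, and let it have integer products with $\overline\Lambda$ and the roots. The $\ell$-neighbour

$$\widetilde L=\mathbb Zu+\{\lambda\in L:\lambda\cdot u\in\mathbb Z\}$$

is admissible. Its shadow is $\mathbb Zu+\{s\in{\rm Sh}(L):s\cdot u\in\mathbb Z\}$, so

$$Z_{\widetilde L}=\frac1\ell\sum_{i,j\bmod\ell}Z_{ij},\qquad Z_{ij}=\sum_{s\in{\rm Sh}(L)/\overline\Lambda}\varepsilon(s)\,{\bf e}(j\,s\cdot u)\,[s+iu]. \tag{2.6}$$

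By the same Poisson summation, $SL(2,\mathbb Z)$ permutes the $Z_{ij}$ through its standard action on $(i,j)$.

## 3. Sum rules and divisibility by three

By (2.4), a term $q^n{\bf e}(p\cdot\xi)$ of $Z_L$ has $p^2\le 2n+2$. Since $Z_L$ has odd weight, it is odd in $\xi$, and so no term with $n=-1$ occurs. The $q^0$ term counts left-handed minus right-handed massless fermions. The bound $p^2\le2$ excludes all complex $SU(3)$ representations other than $\mathbf 3$ and $\overline{\mathbf 3}$. It also forces the triplets to be singlets or doublets of $SU(2)$.

Write $\xi=\alpha+\xi'$ with $\alpha\in A_2\otimes\mathbb C$ and $\xi'\perp A_2$. There is only one odd level-one theta function of $A_2$, so

$$Z_L(\alpha+\xi')-Z_L(-\alpha+\xi')=\vartheta(\alpha_1)\vartheta(\alpha_2)\vartheta(\alpha_3)\,F(\xi'). \tag{3.1}$$

Here $F$ has weight $-2$ and

$$F=\sum_pt(p)\big({\bf e}(p\cdot\xi')+{\bf e}(-p\cdot\xi')\big)+O(q),$$

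where $t(p)$ is the net number of triplets with remaining charges $p$. We define $N(L)=\sum_{\rho\cdot p=1}t(p)$ for every admissible $L$. For a vacuum this is $\pm N$.

For a Jacobi form $G$ of weight $k$, the coefficient of $w^j$ in

$$\exp(-x^2E_2w^2/24)\ G\big(\tau,\,wx/2\pi i\big) \tag{3.2}$$

is modular of weight $k+j$ [5]. There are no holomorphic modular forms of weight $\pm2$. Taking $G=F$ and $j=0,4$, we obtain for all $x\perp A_2$

$$\sum_p t(p)=0,\qquad \sum_pt(p)(x\cdot p)^4=\frac{x^2}{2}\,C(x),\qquad C(x)=\sum_pt(p)(x\cdot p)^2. \tag{3.3}$$

Let $V_0\subset V$ be the orthogonal complement of $A_2$ and $\rho$. For $x\in V_0$ we have $C(x+h\rho)=C(x)+2Nh^2$. Inserting $x+h\rho$ into (3.3) and comparing the terms of order $h^2$ gives

$$C(x)=12D(x)-Nx^2,\qquad D(x)=\sum_{\rho\cdot p=1}t(p)(x\cdot p)^2. \tag{3.4}$$

Now let $x\in2(L\cap V_0)$, so that all $x\cdot p$ are integers. Since $n^4\equiv n^2 \bmod 3$, equations (3.3) and (3.4) imply

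$$N\,x^2(x^2-2)\equiv0\pmod 3. \tag{3.5}$$

Suppose $3\nmid N$. Then no such $x$ has $x^2\equiv1 \bmod 3$. Every quadratic form of rank at least two over $\mathbb F_3$ represents 1. So the Gram matrix of $L\cap V_0$ has rank at most one modulo 3.

Over the 3-adic integers, $\rho$ splits off from $L\cap V$. The remainder contains $A_2\oplus(L\cap V_0)$ with index 1 or 3, because $A_2$ has determinant 3. Modulo 3 the lattice $A_2$ has rank one, and passing to an overlattice of index 3 raises the rank by at most two. Therefore

$${\rm rank}_3(L\cap V)\le1+1+1+2=5.$$

On the right, $L\cap\overline V$ contains $\overline{\mathbb Z}{}^5$, $\bar\sigma$ and $\bar b_i$. The last two have Gram determinant $3n_i-\kappa_i^2$. If $3\nmid k_i$, then $3\nmid\kappa_i$, and hence

$${\rm rank}_3(L\cap\overline V)\ge7.$$

But these two lattices are orthogonal complements in a unimodular lattice. They have isomorphic discriminant groups and equal dimensions, so their ranks modulo 3 agree. This contradiction proves (i).

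Equation (3.5) needs only modularity, unitarity and the integrality of $x\cdot p$. It therefore holds for arbitrary modular invariants, including exceptional ones that do not factorize. If $k_i\equiv2 \bmod 3$, the vectors $2b_i$ and $(2,2,2,2,2)$ already have rank two modulo 3. In a $(2,2)$ vacuum, $2b_i$ and $2\sigma$ have rank two whenever $3\nmid k_i$. In both situations $3\mid N$ for every modular invariant.

## 4. Orbifolds of prime order

We next show that $\ell$-neighbours satisfy

$$\ell\,N(\widetilde L)-N(L)\in6\,\mathbb Z[1/\ell]. \tag{4.1}$$

Apply (3.1) to each $Z_{ij}$ and expand along the $SU(2)$ root:

$$F^{ij}(w\rho/2\pi i)=F_0^{ij}+F_2^{ij}w^2+\dots$$

The series $F_0^{ij}$ and $F_2^{ij}$ have coefficients in $\mathcal O=\mathbb Z[1/\ell,{\bf e}(1/\ell)]$. For $F_2^{ij}$ this uses the Weyl symmetry $w\to-w$. Both are even under $(i,j)\to(-i,-j)$. By (3.2), the family $F_0$ has weight $-2$ and the family $F_2-E_2F_0/12$ has weight 0. For $L$ itself, $F_0=0$ and $F_2=2N(L)$, and likewise for $\widetilde L$.

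Denote by $\langle G\rangle$ the constant term of $\frac12\sum_{(i,j)\ne(0,0)}G^{ij}$. It lies in $\mathcal O$ for every even family with coefficients in $\mathcal O$. From (2.6),

$$\sum_{(i,j)\neq(0,0)}F_0^{ij}=0,\qquad\langle F_2\rangle=\ell N(\widetilde L)-N(L). \tag{4.2}$$

The division values of the Weierstrass function,

$$\wp^{ij}=(2\pi i)^{-2}\,\wp\big(\tau,(i\tau+j)/\ell\big)=\tfrac1{12}+g^{ij},$$

form an even family of weight 2. The coefficients of $g^{ij}$ lie in $\mathcal O$, as the Fourier expansion of $\wp$ shows. A modular form of weight 2 for $SL(2,\mathbb Z)$ whose only pole is at the cusp has no constant term. Hence

$$\langle\wp\,(F_2-E_2F_0/12)\rangle=0,\qquad\langle\wp^2F_0\rangle=0.$$

By (4.2), terms in which $F_0$ is multiplied by a series independent of $(i,j)$ drop out. What remains is

$$\langle F_2\rangle=\langle E_2\,gF_0\rangle-12\langle gF_2\rangle,\qquad\langle gF_0\rangle=-6\langle g^2F_0\rangle .$$

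Since $E_2\equiv1 \bmod 24$, we get $\langle F_2\rangle\in6\mathcal O$. This proves (4.1). Thus a step with $\ell\ne3$ preserves whether 3 divides $N$, and a step with $\ell\neq2$ preserves the parity of $N$.

Such steps can remove any prime from the orbifold. Suppose $\ell$ divides the order of $L_0/(L\cap L_0)$, and pick $u\in L_0$ of order $\ell$ in this quotient. Adding $\bar e_1$ if necessary makes $u^2$ even. The neighbour $\widetilde L$ agrees with $L$ at all other primes and has a strictly larger intersection with $L_0$. Iterating, we reach an admissible lattice $L^{(2)}$ that agrees with $L$ at the prime 2 and with $L_0$ at all other primes. We define $L^{(3)}$ in the same way. Then

$$2\mid N(L)\iff2\mid N(L^{(2)}),\qquad3\mid N(L)\iff3\mid N(L^{(3)}). \tag{4.3}$$

Now let all levels be divisible by 3. All factors are then of type $A$, and their simple current groups have order $4(k_i+2)$, which is prime to 3. On $\mathcal T_1$ the order-three phases of $SU(3)$ and of $U(1)_{30}$ generate the same group, the centre of $SU(3)$. So $L^{(3)}$ is either $L_0$ or its unique 3-neighbour along this centre. That neighbour is the image of $L_0$ under the left-moving reflection $\alpha\to-\alpha$, which only reverses the sign of $N$. From (2.3),

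$$N(L^{(3)})=\pm\prod_i(k_i+1)\equiv\pm1\pmod 3.$$

Together with (4.3) this proves (ii).

## 5. The parity of the number of families

From now on the tensor product is not $(1,16^*,16^*,16^*)$. We first study the internal $c=9$ theory alone.

Let $T\subset V_{\rm int}\oplus\overline V_{\rm int}$ be such that $L=T\oplus\mathbb Z^5\oplus\overline{\mathbb Z}{}^5$ is admissible. Then $Z_L=Z_T\prod_a\vartheta(y_a)$, where $Z_T$ has weight 0 and is given by (2.5) with $f_{\rm int}$ in place of $f$. By (2.4) it has no pole, so $\chi=\chi(T)=Z_T(\tau,0)$ is constant. This is the Witten index.

Assume that $T$ contains an odd multiple $\bar\sigma'$ of $\bar\sigma$. We shall prove:

* **(I)** $\chi$ is divisible by 4.
* **(II)** If some vector of $T$ has norm $2 \bmod 4$ and even products with $\overline\Lambda_{\rm int}$ and $\bar\sigma'$, then $\chi$ is divisible by 8.

### Congruences for the Witten index

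Let $\nu(s)=\nu(-s)$ be the contribution of $s\in{\rm Sh}(T)/\overline\Lambda_{\rm int}$ to the $q^0$ term of $Z_T$. Equation (3.2) with $j=2$ gives the sum rule

$$\sum_s\nu(s)=\chi,\qquad\sum_s\nu(s)(x\cdot s)^2=\frac{\chi\,x^2}{12}\qquad(x\in V_{\rm int}). \tag{5.1}$$

The map $s\to-s$ has no fixed point. For if $2s\in\overline\Lambda_{\rm int}$, then $2s\cdot\bar\sigma'\equiv(2s)^2 \bmod 2$, because $\kappa_i\equiv n_i$. The left side is odd, since $\bar\sigma'$ has odd norm. The right side is even, since characteristic vectors of $T$ have norm $0 \bmod 8$. In particular $\chi$ is even.

Call a vector even or odd according to its norm. Let $x,x'\in T\cap V$ be even and $y\in T\cap V$ odd. Then $x\cdot s$ and $x'\cdot s$ are integers and $2y\cdot s$ is odd. Sum the three expressions

$$(x\cdot s)(x'\cdot s)\in\mathbb Z,\qquad(x\cdot s)(2y\cdot s-x\cdot s)\in2\mathbb Z,\qquad(2y\cdot s)^2-1\in8\mathbb Z$$

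with weights $\nu(s)$ over one vector from each pair $\pm s$. By (5.1),

$$\chi\,x\cdot x'\in8\mathbb Z,\qquad\chi\,(2x\cdot y-x^2)\in16\mathbb Z,\qquad\chi\,(y^2-3)\in16\mathbb Z. \tag{5.2}$$

We need one more congruence. Suppose $v\in T$ has $v^2\equiv0 \bmod 4$ and even products with $\overline\Lambda_{\rm int}$. Suppose also that $x\cdot v$ is odd for some even $x\in T\cap V$. Replacing $v$ by $v+2x$ if necessary, $u=v/2$ has even norm and defines a 2-neighbour $\widetilde T$. We claim that

$$\chi(T)\equiv(2-x^2)\,\chi(\widetilde T)\pmod 8,\qquad\chi(\widetilde T)\ \text{is even}. \tag{5.3}$$

Consider the three nontrivial terms of (2.6) at $\xi=0$. Their exponents lie in $\frac12\mathbb Z$ and are at least $-3/8$, so they have no poles. They are permuted transitively by the modular group and hence all equal one constant $\chi_u$. Thus $2\chi(\widetilde T)=\chi+3\chi_u$. The untwisted part of ${\rm Sh}(\widetilde T)$ contributes $(\chi+\chi_u)/2$ to $\chi(\widetilde T)$, so the twisted part contributes $\chi_u$.

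In the untwisted part $x\cdot s\in\mathbb Z$. In the twisted part $x\cdot s\in\mathbb Z+\frac12$, so that $(x\cdot s)^2\in\frac14+2\mathbb Z$. Both parts consist of pairs $\pm s$, and therefore $\chi(\widetilde T)$ is even. The sum rule (5.1), which holds for $\widetilde T$ as well, now gives

$$\chi(\widetilde T)\,x^2/12\equiv\chi_u/4\pmod 2.$$

Substituting this into $\chi=2\chi(\widetilde T)-3\chi_u$ yields (5.3).

To find suitable $v$ we work in $T/2T$. This space has a non-degenerate scalar product over $\mathbb F_2$, and norms are defined on it modulo 4. Let $P$, $\overline P$ and $\overline P_0$ be the images of $T\cap V$, $T\cap\overline V$ and $\overline\Lambda_{\rm int}$. The spaces $P$ and $\overline P$ have dimension $r$ and are orthogonal complements. So they share the radical $R=P\cap\overline P$, and the scalar product has the same rank $a$ on both. Since $\bar\sigma'$ is odd, $a\ge1$. We shall use the following remark twice.

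$(*)$ Let $P=\langle y\rangle\oplus R$ with $y$ odd, and let all norms in $R$ vanish modulo 4. If a subspace $\overline Q\subset\overline P$ does not contain $R$, there are $v\perp\overline Q$ and $x\in R$ with $v^2\equiv0\bmod4$ and $x\cdot v$ odd.

Indeed, $\overline Q{}^\perp\not\subset R^\perp$ provides $v$ and $x$ with odd product. Adding $y$ to $v$ changes the parity of $v^2$, and adding $x$ changes $v^2$ by 2. Neither step affects the other conditions.

### Proof of (I)

Suppose $\chi\equiv2 \bmod 4$. By (5.2), the even vectors of $T\cap V$ have mutual products in $4\mathbb Z$. As $a\geq1$, there is an odd vector $y$. The second congruence in (5.2) shows that $x\cdot y$ is even for all even $x$, so $a=1$. It also shows that even vectors orthogonal to $y$ have norm in $8\mathbb Z$. Over the 2-adic integers we thus have

$$T\cap V=\langle y\rangle\oplus M,\qquad M\cdot M\subset4\mathbb Z_2,\qquad x^2\in8\mathbb Z_2\quad(x\in M).$$

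The right-moving lattice has the same discriminant group. Hence $T\cap\overline V=\langle\bar\sigma\rangle\oplus\overline M$ with $\overline M\cdot\overline M\subset4\mathbb Z_2$. For $z\in\overline M$, the dual vector $z/4$ is glued in $T$ to some $x/4$ with $x\in M$. Their sum has integer norm, so $z^2\in8\mathbb Z_2$. Choosing $z=\bar b_i-\kappa_i\bar\sigma/3$, we find

$$n_i-\kappa_i^2/3\in8\mathbb Z_2 .$$

This excludes all levels $k_i\equiv2 \bmod 4$.

For the remaining factors with even $n_i$, the number $n_i/d_i^2$ is 2-adically even. Since $\sum n_i/d_i^2=3$, some $n_i$ is odd. Since $a=1$, exactly one is. It follows that $\overline P_0+R=\overline P$.

If $R\not\subset\overline P_0$, then $(*)$ and (5.3) give $4\mid\chi$, a contradiction. So $\overline P_0=\overline P$, and $\overline\Lambda_{\rm int}$ has odd index in $T\cap\overline V$. Then $\sigma$ has odd order modulo $\Lambda_{\rm int}$, which means that all $d_i$ are odd. Thus there is one factor of type $A$, and the other $r-1$ factors are $16^*$. The equation

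$$\frac{8(r-1)}9+\frac k{k+2}=3$$

has only the solution $r=4$, $k=1$. This is the excluded tensor product, and (I) follows.

### Proof of (II)

By (I) it suffices to rule out $\chi\equiv4 \bmod 8$. In that case (5.2) says that the even vectors of $P$ are mutually orthogonal, and that

$$y^2\equiv3,\qquad x^2\equiv2x\cdot y\pmod 4$$

for odd $y$ and even $x$. Hence $P$ contains an odd vector, $a$ is 1 or 2, and the norms in $R$ vanish modulo 4.

Put $\overline Q=\overline P_0+\langle\bar\sigma'\rangle$. It is enough to find $v\perp\overline Q$ with $v^2\equiv0 \bmod 4$ and an even $x\in P$ with $x\cdot v$ odd. For then $\widetilde T$ still contains $\bar\sigma'$, so $4\mid\chi(\widetilde T)$ by (I), and (5.3) gives $8\mid\chi$.

If $a=1$, the norms in $P$ are 0 or 3 modulo 4. The vector assumed in (II) therefore lies in $\overline Q{}^\perp$ but not in $P$. So $\overline Q\ne\overline P=\langle\bar\sigma'\rangle\oplus R$. Thus $R\not\subset\overline Q$, and $(*)$ applies.

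If $a=2$, choose orthogonal odd vectors with

$$P=\langle y\rangle\oplus\langle y'\rangle\oplus R,\qquad\overline P=\langle\bar\sigma'\rangle\oplus\langle\beta\rangle\oplus R.$$

On $\overline Q$ we have $\lambda\cdot\bar\sigma'\equiv\lambda^2 \bmod 2$. So $\overline Q\subset\langle\bar\sigma'\rangle\oplus R$, and $\beta\perp\overline Q$. A characteristic vector of $T$ is orthogonal to $R$, and therefore equals $y+y'+\bar\sigma'+\beta$ modulo $R$. Its norm vanishes modulo 4, while $\bar\sigma'^2\equiv-3\equiv1$. Hence $\beta^2\equiv1 \bmod 4$. The vectors $v=y+\beta$ and $x=y+y'$ have the required properties, and (II) follows.

### Proof of (iii)

By (4.3) we may replace the lattice of the vacuum by $L=L^{(2)}$. By (b), this lattice contains $D_3\oplus D_2$. By (a), it contains an odd multiple $\bar\sigma'$ of $\bar\sigma$ that is characteristic on $L'$. So $L\cap\mathbb R^5$ is even, and it equals either $D_5$ or $D_3\oplus D_2$. The corresponding gauge groups are $SO(10)$ and $SU(4)\times SU(2)\times SU(2)'$.

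Define

$$T=\{g:\ (w,g)\in L'\ \text{for some }w\in\mathbb Z^5\}.$$

The lattice $\mathbb Z^5\oplus T$ is generated by $\mathbb Z^5$ and the vectors of $L'$ that pair integrally with it, so it is unimodular. Also $T$ contains $\overline\Lambda_{\rm int}$ and $\bar\sigma'$.

The vectors $(w,s)\in{\rm Sh}(L')$ with $w\in(\mathbb Z+\frac12)^5$ project onto ${\rm Sh}(T)$. For fixed $s$, the vector $w$ runs through one coset of $L\cap\mathbb R^5$. The signs $\varepsilon$ of $L$ and of $T$ differ by the $SO(10)$ chirality of $w$. Consequently $\chi(T)$ counts the massless multiplets with weights $(\pm\frac12,\dots,\pm\frac12)$, weighted by this chirality. Write $n(\cdot)$ for the net number of a representation. It changes sign under conjugation, so self-conjugate representations do not contribute to $N$.

For $SO(10)$ we obtain

$$\chi(T)=\pm2\,n(\mathbf{16})=\pm2N,$$

and (I) shows that $N$ is even.

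In the other case, let $N'$ be the analogue of $N$ for $SU(2)'$, whose root is $\rho'=e_4+e_5$. The representation $(\mathbf 4,\mathbf 2,\mathbf 2)$ contributes equally to $N$ and $N'$, so

$$\chi(T)=\pm2\big(n(\mathbf 4,\mathbf 2,\mathbf 1)-n(\mathbf 4,\mathbf 1,\mathbf 2)\big)=\pm2(N-N').$$

For $x=\rho'$ we have $C=2N'$ and $D=2n(\mathbf 4,\mathbf 2,\mathbf 2)$. Equation (3.4) gives $N+N'\in12\mathbb Z$, and hence

$$\chi(T)\equiv\pm4N\pmod{24}. \tag{5.4}$$

Here none of $e_1$, $e_4$, $e_1+e_4$ lies in $L'$. By unimodularity, $L'$ contains a vector $(w,g)$ with $w_1,w_2,w_3\in\mathbb Z$ and $w_4,w_5\in\mathbb Z+\frac12$. Then $g^2\in\mathbb Z+\frac12$, and $g$ has integer products with $\overline\Lambda_{\rm int}$ and $\bar\sigma'$. So $2g\in T$ satisfies the hypothesis of (II). We conclude that $8\mid\chi(T)$, and (5.4) shows that $N$ is even. This completes the proof of (iii).

## 6. Summary

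We have proved the family number rules (i)–(iii) for all ADE and simple current invariants, with any breaking of $SO(10)$ allowed by (2.1). The number of families is a multiple of 6, except for $(1,16^*,16^*,16^*)$ and for the six tensor products listed in the appendix. One family never occurs, two or four occur only for those six products, and three occur only for $(1,16^*,16^*,16^*)$. None of the moduli can be improved in general, since six families appear in [2] and two and three appear in [6].

Every orbifold spectrum tabulated in [2] belongs to the generic case, which explains the factor 12 in its Euler number. The proofs of (i) and (I) use only the spectral flow by one unit. They therefore cover also the $c=9$ theories of [2] that contain this flow but lack the gravitino. In the generic case the Witten index of those theories is a multiple of 12 as well.

We have not determined which multiples of 6 occur. The parity statement does not cover permutation orbifolds or non-factorizing exceptional invariants. The lifted models of [7], where three families are common, have a different left-moving algebra and lie outside our class.

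## Appendix

If all levels are divisible by 3, then $d_i\in\{5,8,11,\dots\}$ and $\sum1/d_i=(r-3)/2$. Hence $r$ is 4 or 5, and $r=5$ forces all $d_i=5$.

For $r=4$, order the $d_i$ increasingly. Either all of them equal 8, or $d_1=5$ and $d_2\in\{5,8\}$. If $d_2=5$, then $(d_3-10)(d_4-10)=100$, which gives $(d_3,d_4)=(11,110)$, $(14,35)$ or $(20,20)$. If $d_2=8$, then $(d_3,d_4)=(8,20)$. Table 1 collects the results.

| tensor product | $N \bmod 6$ |
|---|---|
| $(3,3,3,3,3)$, $(6,6,6,6)$, $(3,6,6,18)$, $(3,3,18,18)$, $(3,3,12,33)$, $(3,3,9,108)$ | $\pm2$ |
| $(1,16^*,16^*,16^*)$ | $0$ or $3$ |
| all others | $0$ |

Table 1: net number of families
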